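\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}

\newcommand{\Fr}{\mathrm{F}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Ideal}{\mathcal{I}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Mp}{\Lambda^{\prime}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\Z}{\mathbb{Z}}

\title[Non-amenability of small cancellation rings]{Non-amenability of small cancellation rings with the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that small cancellation rings are non-amenable, and are free modules over the group algebra of a free group of rank two, as soon as the small cancellation constant $\tau$ is at least $3$. Here letters count as small pieces, and some word is assumed not to occur in the relations. The statement fails for $\tau=2$, and it fails without either of these two provisos.
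\end{abstract}

\maketitle

\section{Introduction}

Atkarskaya, Kanel-Belov, Plotkin and Rips~\cite{AKPR,AKPRs} carried small cancellation theory from groups (see~\cite{LS}) to quotients of the group algebra of a free group. Their main axiom asks that every non-zero linear combination of relations contain a monomial which needs at least $\tau+1$ small pieces. Together with two further axioms, it implies that the quotient ring is non-trivial when $\tau\geqslant10$.

Gromov conjectured that these rings are non-amenable (see~\cite{At}; for amenability of algebras see~\cite{B,El,Gr}). Atkarskaya~\cite{At} proved this, with isoperimetric constant $\frac13$, under the following restrictions. Letters are counted as small pieces, and some word does not occur in the relations. A word and its inverse need equally many pieces. Finally, $\tau\geqslant16$, and the long monomial must need $\tau+10\geqslant26$ pieces. She also found a free associative subalgebra of rank two when $\tau\geqslant11$. We know of no later improvement.

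Our main result is Theorem~\ref{main}. It gives non-amenability for every $\tau\geqslant3$, with $\tau+1$ pieces in place of $\tau+10$ and with no assumption on inverses. So four pieces suffice, which for groups is the condition $C(7)$. The conclusion is stronger as well. The ring is a free module over the group algebra of a free subgroup of rank two, and the isoperimetric constant can be any number less than $1$. This gives both results of~\cite{At} at once. For $3\leqslant\tau<10$ even non-triviality of these rings appears to be new.

The examples in Section~\ref{examples} show that the theorem is sharp. There is a non-zero finite-dimensional quotient with $\tau=2$. If either of the first two restrictions above is removed, there are amenable quotients for every $\tau$; in particular, Gromov's conjecture does not hold for all rings allowed by the definition in~\cite{AKPR}. We do not classify those amenable quotients. If Isolation Axiom is simply omitted, the quotient can be zero for every $\tau$.

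For groups, the corresponding threshold is known: apart from virtually cyclic exceptions, groups with classical or graphical $C(7)$ presentations contain $\Fr_2$ (see~\cite{Gru}), so their group algebras are non-amenable by~\cite{B}. A sharp result for small overlap semigroups was obtained in~\cite{Shi}. Amenability of monomial algebras is treated in~\cite{BG}.

Since the structure theory of~\cite{AKPR} is not available for small $\tau$, we prove what we need from the axioms. Our weight of a word is modelled on the $f$-characteristic of~\cite{AKPR}. The use of layouts and tensor products in Theorem~\ref{dependencies} also comes from there, and is in the spirit of the Diamond Lemma~\cite{Be}. The graph that we attach to the relations, and the distance that it defines, are borrowed from graphical small cancellation~\cite{Ol,Gru,GS}. The main new point is to measure a relation only along the part of a word that the neighbouring relations cannot cover. This part can only shrink under rewriting, so no margin in $\tau$ is needed.

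\section{Small cancellation conditions for rings}

Let $k$ be a field and $\Fr$ a non-cyclic free group with a fixed basis. Basis elements and their inverses are called letters. Elements of $\Fr$, written in reduced form, are called words or monomials. A product of words is \emph{reduced} if nothing cancels in it. We write $kY$ for the linear span of a set of words $Y$.

Let $\Rel\subseteq k\Fr$ be a set of non-zero polynomials, $\Ideal$ the ideal it generates, and $A=k\Fr/\Ideal$. Let $\Mon$ be the set of monomials of elements of $\Rel$. Two monomials of one element of $\Rel$ are called \emph{incident}. Conditions~\ref{comp}--\ref{iso} and Definition~\ref{sp} are those of~\cite{AKPR,AKPRs}.

\begin{condition}[Compatibility Axiom]\label{comp}
The set $\Rel$ is closed under multiplication by non-zero scalars. If $x$ is a letter and some monomial of $p\in\Rel$ begins (ends) with $x^{-1}$, then $xp\in\Rel$ (respectively, $px\in\Rel$).
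\end{condition}

\begin{definition}\label{sp}
A word $c$ is \emph{a small piece} if $c=1$, or if some $p,q\in\Rel$ have monomials $a_1ca_2$ and $b_1cb_2$ respectively (reduced products) such that $b_1a_1^{-1}p\notin\Rel$ or $pa_2^{-1}b_2\notin\Rel$.
\end{definition}

Let $\Sp$ be the set of small pieces. Following~\cite{At}, let $\Sp'$ consist of $\Sp$ and all letters in $\Mon$. The sets $\Mon$, $\Sp$, $\Sp'$ are closed under taking subwords. For $u\in\Mon$, let $\Mp(u)$ be the least number of elements of $\Sp'$ whose concatenation is $u$. The original measure $\Lambda$ of~\cite{AKPR} is defined in the same way from $\Sp$, and can be infinite. As in~\cite{At}, we state the remaining axioms for $\Mp$. Fix an integer $\tau$.

\begin{condition}[Small Cancellation Axiom]\label{sc}
Every non-zero element of the linear span of $\Rel$ has a monomial $a$ with $\Mp(a)\geqslant\tau+1$.
\end{condition}

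A \emph{maximal occurrence} in a word is an occurrence of an element of $\Mon$ that is not contained in a longer such occurrence. Write $u\approx u'$ if $u$ and $u'$ are joined by a sequence of monomials of measure $\geqslant\tau-2$ in which consecutive terms are incident.

\begin{condition}[Isolation Axiom]\label{iso}
The following statement or its mirror image holds. Let $m\approx\tilde m$ be different monomials, and let $a\in\Mon$, $\Mp(a)\geqslant\tau-2$. Suppose that
\begin{enumerate}
\item the products $am$, $a\tilde m$ are reduced and are not in $\Mon$, and $m$, $\tilde m$ are maximal occurrences in them;
\item if $ac$ and $a\tilde c$ are the maximal occurrences containing $a$ in $am$ and $a\tilde m$, then $lac\approx\tilde la\tilde c$ for some small pieces $l,\tilde l$ such that $la,\tilde la$ are reduced products lying in $\Mon$.
\end{enumerate}
Then $c^{-1}m\neq\tilde c^{-1}\tilde m$.
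\end{condition}

We will see that Isolation Axiom can be replaced by the next condition. It holds, for example, whenever small pieces have bounded length.

\begin{condition}\label{aper}
There is no word $t\neq1$ all of whose powers are small pieces.
\end{condition}

\section{Preliminaries}\label{prel}

Until the end of Section~\ref{nonam} we assume Conditions~\ref{comp} and~\ref{sc} with $\tau\geqslant3$.

We regard $\Fr$ as the vertex set of its Cayley tree, on which $\Fr$ acts from the left. Paths have no backtracking. The path $[u,v]$ has label $u^{-1}v$, and we apply terms defined for words to paths through their labels. The \emph{projection} of a vertex to a subtree is the nearest vertex of that subtree. The \emph{bridge} from a subtree $Y$ to a disjoint subtree $Z$ is the shortest path from $Y$ to $Z$.

\subsection{Cells}
For $p\in\Rel$, let $T(p)$ and $T'(p)$ be the connected components of $1$ in the sets $\{s\mid s^{-1}p\in\Rel\}$ and $\{t\mid pt\in\Rel\}$. By Condition~\ref{comp}, every monomial $a$ of $p$ satisfies $a\in T(p)$ and $a^{-1}\in T'(p)$.

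\begin{lemma}\label{shifts}
If $s\in T(p)$ and $t\in T'(p)$, then $s^{-1}pt\in\Rel$, $T(s^{-1}pt)=s^{-1}T(p)$ and $T'(s^{-1}pt)=t^{-1}T'(p)$. Moreover, $T(p)=aT'(p)$ for every monomial $a$ of $p$.
\end{lemma}
\begin{proof}
Let $x,y$ be letters with $p,xp,py\in\Rel$. We claim that $xpy\in\Rel$. Take a monomial $c$ of $p$ with $\Mp(c)\geqslant4$. It has at least four letters and is not a small piece. If $c$ begins with $x^{-1}$, then so does $cy$, and we apply Condition~\ref{comp} to $py$. The case where $c$ ends with $y^{-1}$ is symmetric. Otherwise apply Definition~\ref{sp} to the monomials $xc$ of $xp$ and $cy$ of $py$. This proves the claim.

Induction on the lengths of $s$ and $t$ now gives $s^{-1}pt\in\Rel$. Hence $T(pt)\supseteq T(p)$, and equality holds because $t^{-1}\in T'(pt)$. In the same way $T'(s^{-1}p)=T'(p)$, and the two formulas follow.

For the last statement, replace $p$ by $a^{-1}p$, so that $a=1$. If $s\in T(p)$, then $s^{-1}$ is a monomial of $s^{-1}p$, so $s\in T'(s^{-1}p)=T'(p)$. If $t\in T'(p)$, then $t$ is a monomial of $pt$, so $t\in T(pt)=T(p)$.
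\end{proof}

We call the trees $gT(p)$, with $g\in\Fr$ and $p\in\Rel$, \emph{sheets}. By Lemma~\ref{shifts}, a sheet containing $[u,v]$ has the form $uT(p)$, where $u^{-1}v$ is a monomial of $p$. So $\Mon$ is the set of labels of paths in sheets.

Every $p\in\Rel$ has two different monomials $a,a'$, since otherwise $\Rel$ would contain a scalar. The element $a'a^{-1}$ stabilizes $T(p)$. Thus the stabilizer $H$ of a sheet $D$ is non-trivial. The \emph{cell} of $D$ is the minimal $H$-invariant subtree $C\subseteq D$. Recall that every path in $C$ lies on the axis of an element of $H$.

\begin{lemma}\label{pieces}
Let $C$ be the cell of a sheet $D$. A path that lies both in $C$ and in a sheet $D'\neq D$ is a small piece.
\end{lemma}
\begin{proof}
Suppose first that $[u,v]\subseteq D\cap D'$ has label $c\notin\Sp$. Write $D=uT(p)$, where $c$ is a monomial of $p$. If $z\in D'$ and $[u,z]\supseteq[u,v]$, then $u^{-1}z=cb\in\Mon$. By Definition~\ref{sp}, $pb'\in\Rel$ for every prefix $b'$ of $b$. So $b\in T'(p)$ and $z\in D$. The same holds if $[z,v]\supseteq[u,v]$. By symmetry, $D$ and $D'$ contain the same vertices $z$ of these two kinds.

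Now let $[u,v]$ also lie in $C$. Moving backwards along an axis through $[u,v]$, we find $u'\in C$ such that $u\in[u',v]$ and $[u',u]$ contains a translate of $[u,v]$. Then $u'\in D'$, and $[u',u]$ is not a small piece. Every vertex $z$ satisfies $[z,v]\supseteq[u,v]$ or $[u',z]\supseteq[u',u]$. Hence $D=D'$.
\end{proof}

With $C$, $D$, $H$ as above, put
\[
J(C)=\{r\in kH\mid u^{-1}rv\in\Rel\text{ for all }u,v\in D\}.
\]
This set is invariant under left and right multiplication by $H$. If $D=T(p)$, it contains $pa^{-1}$ for every monomial $a$ of $p$. Taking $u=v\in C$ and applying Condition~\ref{sc}, we see that $C$ contains a path that is not a small piece. So by Lemma~\ref{pieces} a cell determines its sheet, and $H$ is the stabilizer of $C$; we write $H=H_C$. Clearly $J(gC)=gJ(C)g^{-1}$.

We call a word $u$ \emph{an overlap} if $u=1$ or $[1,u]$ lies in two different cells. Overlaps are small pieces. Subwords and inverses of overlaps are overlaps.

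Let $\Gamma$ be the quotient by $\Fr$ of the disjoint union of all cells. It is a \emph{folded} labelled graph: a word labels at most one path from a given vertex. A non-empty word is an overlap exactly when it labels two different paths in $\Gamma$. The components of $\Gamma$ are the graphs $H_C\backslash C$. They are \emph{core graphs}, that is, every edge lies on a cyclically reduced closed path (see~\cite{St}). In a core graph any path can be prolonged to run through any prescribed path, in one direction or the other. Each component contains a path that is not an overlap. Therefore
\begin{equation}\label{prolong}
\text{every path in $\Gamma$ can be prolonged to a path that is not an overlap.}
\end{equation}

\subsection{Weights}
A word is \emph{cellular} if it is empty, is a letter, or labels a path in a cell. Let $d(u,v)$ be the least number of cellular paths into which $[u,v]$ can be cut. This is an $\Fr$-invariant metric, and it is monotone under inclusion of paths. For subtrees $Y,Z$ we write $d(Y,Z)$ for the minimal distance between their vertices.

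Let $Y,Z$ be disjoint subtrees and $n=d(Y,Z)$. Order the vertices of the bridge from $Y$ to $Z$ along it. For $0\leqslant i\leqslant n$, let $e_i$ be the last of them with $d(Y,e_i)\leqslant i$, and $b_i$ the first with $d(b_i,Z)\leqslant n-i$. Thus the $e_i$ are the points where the bridge is cut when we repeatedly remove its longest cellular prefix, and the $b_i$ are obtained in the same way from suffixes. We have $e_{i-1}<b_i\leqslant e_i$ for $1\leqslant i\leqslant n$. The path $[e_{i-1},b_i]$ is called the $i$-th \emph{connector} of the pair $(Y,Z)$.

We allow the first tree $Y$ to come with a larger subtree $Y^*\supseteq Y$. Unless this is specified, $Y^*=Y$, and then the last requirement below is automatic.

\begin{definition}\label{heavy}
A connector is \emph{heavy} if it lies in exactly one cell $C$, has measure $\Mp\geqslant\tau-2$, and does not end in $Y^*$. We then say that $C$ is \emph{heavy between $Y$ and $Z$}. The \emph{weight} of the pair is $\omega(Y,Z)=(n,h)$, where $h$ is the number of heavy connectors. If $Y$ meets $Z$, we put $\omega(Y,Z)=(0,0)$. Weights are added coordinatewise and compared lexicographically.
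\end{definition}

Suppose that the $i$-th connector is heavy, with cell $C$. Any cellular path containing it lies in $C$, so $C$ meets the bridge in $[b_{i-1},e_i]$. It follows that the earlier connectors are precisely those of $(Y,C)$, and the later ones are those of $(C,Z)$. In both cases the same ones are heavy, because the bridge does not return to $Y^*$ after $b_i$. We refer to this as \emph{splitting at $C$}.

\begin{lemma}\label{walk}
Let $y_0\in Y$, $y_n\in Z$, and let the paths $[y_{i-1},y_i]$, $1\leqslant i\leqslant n$, be cellular. Then $d(Y,Z)\leqslant n$. In the case of equality, the $i$-th connector lies in $[y_{i-1},y_i]$, and $b_i\in[e_0,y_i]$.
\end{lemma}
\begin{proof}
Assume $d(Y,Z)=n$, and let $\bar y_i$ be the projection of $y_i$ to the bridge. Then $d(Y,\bar y_i)\leqslant i$ and $d(\bar y_i,Z)\leqslant n-i$, so $b_i\leqslant\bar y_i\leqslant e_i$. Hence the $i$-th connector lies in $[\bar y_{i-1},\bar y_i]\subseteq[y_{i-1},y_i]$, and $b_i\in[e_0,\bar y_i]\subseteq[e_0,y_i]$.
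\end{proof}

\begin{lemma}\label{triangle}
For all subtrees $Y,Z$ and every cell $C$,
\[
\omega(Y,Z)\leqslant\omega(Y,C)+(1,1)+\omega(C,Z).
\]
Equality holds if and only if $C$ is heavy between $Y$ and $Z$.
\end{lemma}
\begin{proof}
If $C$ is heavy, splitting at $C$ gives equality. In general, walk along the bridge from $Y$ to $C$, then inside $C$, then along the bridge from $C$ to $Z$. (A missing bridge is replaced by a common vertex.) This walk can be cut into $n=d(Y,C)+1+d(C,Z)$ cellular paths, the middle part being one of them. If $d(Y,Z)<n$, the inequality is strict.

Let $d(Y,Z)=n$. Any given connector of $(Y,C)$ or $(C,Z)$ can be made one of these $n$ paths: cut its bridge at the points $e_j$ before it and at the points $b_j$ after it. By Lemma~\ref{walk}, it contains the corresponding connector of $(Y,Z)$, and if it ends in $Y^*$, then so does the latter. So if it is not heavy, neither is the corresponding connector of $(Y,Z)$. The one remaining connector of $(Y,Z)$ lies in $C$. This gives the inequality, and equality forces that connector to be heavy.
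\end{proof}

The \emph{shadow} $\Sh(C,Y)$ of a subtree $Y$ in a cell $C$ is the set of vertices of $C$ at minimal $d$-distance from $Y$. If $Y$ meets $C$, it is $Y\cap C$. Otherwise it is a subtree containing the projection $g$ of $Y$, and
\begin{equation}\label{shadow}
\text{$[g,y]$ is an overlap for every $y\in\Sh(C,Y)$.}
\end{equation}
Indeed, cut the path from $Y$ to $y$ into $d(Y,g)$ cellular paths. The edge entering $g$ must belong to the last of them. If $y\neq g$, this last path lies in a cell other than $C$.

\begin{lemma}\label{shadows}
A cell $C$ is heavy between $Y$ and $Z$ if and only if $\Sh(C,Y)$ and $\Sh(C,Z)$ are disjoint and the bridge between them satisfies the three requirements of Definition~\ref{heavy}. In this case
\begin{equation}\label{distance}
d(y,Z)=d(y,C)+1+d(C,Z)\quad\text{for all }y\in Y.
\end{equation}
\end{lemma}
\begin{proof}
If the $i$-th connector is heavy and lies in $C$, the two shadows meet the bridge from $Y$ to $Z$ in $[b_{i-1},e_{i-1}]$ and $[b_i,e_i]$. So the connector is the bridge between the shadows. Conversely, let the shadows be disjoint, with bridge $[e,b]$. Since $Y$ and $Z$ project into their shadows, $[e,b]$ is a part of the bridge from $Y$ to $Z$. On the latter, $e$ is the last vertex with $d(Y,e)\leqslant d(Y,C)$, and $b$ is the first with $d(b,Z)\leqslant d(C,Z)$. As $e<b$, we get $d(Y,Z)=d(Y,C)+1+d(C,Z)$, and $[e,b]$ is a connector.

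For~\eqref{distance}, repeatedly remove the longest cellular suffix of the path from $y$ to $Z$. After $d(C,Z)$ steps we reach $b$. The next suffix contains $[e,b]$, so it begins at the projection of $y$ to $C$.
\end{proof}

\begin{lemma}\label{chain}
Let $C_1,\ldots,C_h$ be cells, $C_0=Y$ and $C_{h+1}=Z$. Then
\[
\omega(Y,Z)\leqslant(h,h)+\sum_{j=0}^h\omega(C_j,C_{j+1}).
\]
Equality holds if and only if $C_j$ is heavy between $C_{j-1}$ and $C_{j+1}$ for all $1\leqslant j\leqslant h$. In that case, if no pair $(C_j,C_{j+1})$ has heavy connectors, then $C_1,\ldots,C_h$ are all the heavy cells between $Y$ and $Z$, in their order along the bridge.
\end{lemma}
\begin{proof}
Add the inequalities of Lemma~\ref{triangle} for the triples $(C_{j-1},C_j,Z)$. Equality holds exactly when every $C_j$ is heavy between $C_{j-1}$ and $Z$. If $C_{j+1}$ is heavy between $C_j$ and $Z$, then $\Sh(C_j,Z)=\Sh(C_j,C_{j+1})$ by~\eqref{distance}. So Lemma~\ref{shadows} and descending induction on $j$ show that the two conditions are equivalent. The last statement follows by splitting at $C_1,\ldots,C_h$ in turn.
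\end{proof}

\section{Construction of free generators}

We call a component of $\Gamma$ \emph{degenerate} if every path in it whose letters are all overlaps is itself an overlap.

\begin{definition}
A word is \emph{tame} if each of its subwords that labels a path in $\Gamma$ has one of the following forms:
\begin{enumerate}
\item[(T1)] a concatenation of two words, each of which is a letter or an overlap;
\item[(T2)] a word $xyx'$ of three letters, read in a degenerate component, where $x,x'$ are overlaps and $y$ is not.
\end{enumerate}
\end{definition}

Subwords and inverses of tame words are tame.

\begin{lemma}\label{generators}
If $\Mon\neq\Fr$, there are tame words $v_1,v_2$ with $d(1,v_i)\geqslant4$ such that $v_1,v_1^{-1},v_2,v_2^{-1}$ begin with four different letters.
\end{lemma}
\begin{proof}
It is enough to find an infinite reduced word $\xi$ with tame finite subwords, such that every tail of $\xi$ contains a non-cellular subword and two different letters. Indeed, $d$ is then unbounded on the prefixes of every tail. If two letters $x$ and $y\neq x^{\pm1}$ occur infinitely often, take long subwords $v_1=x\cdots x$ and $v_2=y\cdots y$. Otherwise $\xi$ involves infinitely many basis elements, and we take long subwords whose four end letters come from different ones.

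If a letter $x$ labels no edge of $\Gamma$, take $\xi=(xy)^\infty$ with $y\neq x^{\pm1}$. So assume that every letter labels an edge. Call a pair $(v,x)$ \emph{special} if the vertex $v$ has an incoming $x$-edge and outgoing $y$-edges for all $y\neq x^{\pm1}$, while no other vertex has both an incoming $x$-edge and an outgoing edge with label $\neq x^{\pm1}$.

\medskip
\textbf{Step 1.} Suppose that there are no special pairs. For a non-empty word $w$, let $u$ be its longest suffix that labels a path. Call $w$ \emph{good} if $u=sx$, with $s$ an overlap and $x$ a letter, and all subwords of $w$ that label paths are of the form (T1). A letter is good. We show how to extend a good word.

While $u$ is an overlap, appending any letter without cancellation keeps $w$ good. By~\eqref{prolong} we can do this until $u$ is not an overlap. Then $u$ labels a unique path; let $v$ be its end. We find a word $qz$, where $z$ is a letter, such that its first letter is not $x^{\pm1}$, the word $uq$ labels a path, $uqz$ does not, and $q$ is empty or $xq$ is an overlap. If some letter $z\neq x^{\pm1}$ is missing at $v$, take $q=1$. Otherwise another vertex has an incoming $x$-edge and an outgoing edge with label $y\neq x^{\pm1}$. Prolong this $y$-edge to a path that is not an overlap. Its label cannot be read from $v$. Let $q$ be the longest prefix that can, and $z$ the next letter.

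The word $wqz$ is good. A new subword that labels a path and does not reach $z$ lies in $s(xq)$. One that reaches $z$ is $tz$, where $t$ is a proper suffix of $uq$. Here $t$ is read both on a path that continues by $z$ and on one that does not, so it is an overlap.

Repeating this, we obtain $\xi$. Each round adds two adjacent different letters and a non-cellular subword $uqz$, and these subwords begin further and further to the right.

\medskip
\textbf{Step 2.} Suppose that $(v,x)$ is special. Call a vertex \emph{mixed} if it has an edge with label $\neq x^{\pm1}$. Other vertices have valence two, and $v$ is the only mixed vertex with an incoming $x$-edge. Following $x$-edges backwards from $v$, we first meet a mixed vertex $v'$ after some number $\ell\geqslant1$ of steps. Since the components are folded core graphs, $v'$ is the only mixed vertex with an outgoing $x$-edge. Every $x$-edge outside this arc lies in a component with only $x$-edges.

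Let $v'\neq v$ and fix $y\neq x^{\pm1}$. Put $j=2$ if $\ell=1$, and $j=1$ otherwise. If the $y$-edge from $v$ ends at $v'$, take $\xi=(x^jyx^{-j}y)^\infty$. If not, take $\xi=(x^jy)^\infty$. No three-letter subword of $\xi$ labels a path. Indeed, $xyx$, $xyx^{-1}$ and $x^{-1}yx$ would need a $y$-edge from $v$ to $v'$, from $v$ to $v$, and from $v'$ to $v'$, respectively. The words $yx^{\pm1}y$ need $\ell=1$, and the words $yx^{\pm2}$, $x^{\pm2}y$ need $\ell\geqslant2$. So $\xi$ is as required.

Let $v'=v$. If $\ell\geqslant2$ and some $y\neq x^{\pm1}$ does not label a loop at $v$, then $\xi=(xy)^\infty$ works for the same reason. In the remaining cases we use the fact that no component consists of overlaps only. There is no component with only $x$-edges, since all powers of $x$ can be read from $v$. So if $\ell=1$, the letter $x$ labels just one edge. If all $y\neq x^{\pm1}$ label loops at $v$, there are no other components at all, and each such $y$ labels just one edge. In both cases every letter can be read from $v$, and some letter is not an overlap.

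\medskip
\textbf{Step 3.} It remains to treat this last situation. Every letter that is not an overlap then labels a loop at $v$; fix one such letter $y$. Let $\Gamma_1$ be the component of $v$. It has more than one vertex, as otherwise $\Mon=\Fr$. So some edge at $v$ is not a loop, and its label $x$ is an overlap. If $\Gamma_1$ is degenerate, take $\xi=(yx)^\infty$. The word $yxy$ labels no path, and $xyx$ is of the form (T2).

Otherwise remove from the alphabet all letters that are not overlaps, and remove their loops from $\Gamma$. The resulting component $\Gamma_1'$ contains a path that is not an overlap. Each of its edges lies on a closed path at $v$, and $v$ has valence at least two, so it is a core graph. At least two basis elements remain, since otherwise $\Gamma_1'$ would be a cycle of $x$-edges of length $\geqslant2$, all of whose paths are overlaps. So Steps 1 and 2 apply to the new graph. Now all letters are overlaps, so these steps produce $\xi$. A word in the remaining letters labels the same paths in the old graph and in the new one.
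\end{proof}

\section{Linear dependencies}

From now on we also assume Condition~\ref{iso} or Condition~\ref{aper}. Fix a \emph{base}, by which we mean a pair of trees $B\subseteq B^*$ of one of two types:
\begin{enumerate}
\item[(I)] $B=B^*$ is a path with tame label;
\item[(II)] $B=\{1\}$, and $B^*$ is a union of paths from $1$ with tame labels.
\end{enumerate}
The weight of a word $w$ is $\omega(w)=\omega(B,\{w\})$. A cell is \emph{heavy for $w$} if it is heavy between $B$ and $\{w\}$. The weight of a non-zero polynomial is the largest weight of its monomials, and the monomials of that weight are its \emph{top} monomials.

\begin{lemma}\label{long}
Let $C$ be a cell. Let $Y$ be $B$ or a cell other than $C$, and let $Z$ be a vertex or a cell other than $C$. There are $s\in\Sh(C,Y)$ and $t\in\Sh(C,Z)$ such that $C$ is heavy between $Y$ and $\gamma Z$ whenever $\gamma\in H_C$ and $\Mp[s,\gamma t]\geqslant\tau+1$. If $Y$ is a cell meeting $C$, then $s$ can be any vertex of $Y\cap C$, and similarly for $Z$ and $t$.
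\end{lemma}
\begin{proof}
Let $t$ be a vertex of $Z\cap C$, or the projection of $Z$ if $Z\cap C$ is empty. Choose $s$ in the same way, except when $Y$ is a base of type (I) meeting $C$. In that case the path $B\cap C$ is of the form (T1) or (T2). We take for $s$ the vertex between its two factors, or the initial vertex of its middle edge, respectively.

Let $e$ be the last vertex of $[s,\gamma t]$ in $\Sh(C,Y)$, and $b$ the first in $\Sh(C,\gamma Z)=\gamma\Sh(C,Z)$. By~\eqref{shadow} and the choice of $t$, the path $[b,\gamma t]$ is an overlap. Suppose that $C$ is not heavy between $Y$ and $\gamma Z$. By Lemma~\ref{shadows}, one of the following holds:
\begin{enumerate}
\item[(a)] $b\leqslant e$ or $[e,b]$ is an overlap, so $[e,\gamma t]$ consists of at most two overlaps;
\item[(b)] $e<b$ and $\Mp[e,b]\leqslant\tau-3$, so $\Mp[e,\gamma t]\leqslant\tau-2$;
\item[(c)] $e<b$ and $b\in Y^*$.
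\end{enumerate}
We show that $\Mp[s,\gamma t]\leqslant\tau$ in each case.

The path $[s,e]$ is a letter or an overlap, unless it is the part $yx'$ of a path of the form (T2). Apart from this exception, (a) and (b) give the bound at once. In the exceptional case (b) still gives it. With (a), all letters of the path $x'[e,\gamma t]$ are overlaps, so this path is an overlap and $\Mp[s,\gamma t]\leqslant2$.

Case (c) can occur only for a base of type (II). Then $[s,b]\subseteq[1,b]$ is tame. If it is of the form (T1), then $\Mp[s,\gamma t]\leqslant3$. If it is of the form (T2), then $x'[b,\gamma t]$ is an overlap, and again $\Mp[s,\gamma t]\leqslant3$.
\end{proof}

If $r\neq0$ lies in the linear span of $J(C)$, then $s^{-1}rt$ lies in the linear span of $\Rel$. So by Condition~\ref{sc} some monomial $\gamma$ of $r$ satisfies the hypothesis of Lemma~\ref{long}.

A \emph{layout} with cell $C$ is a polynomial $rw$, where $r\in J(C)$ and $w\in\Fr$. Layouts span $\Ideal$. By Lemma~\ref{triangle}, every monomial $\gamma w$ of $rw$ has weight at most $\omega(B,C)+(1,1)+\omega(C,\{w\})$, and by the preceding remark this bound is attained. Hence \emph{the top monomials of a layout are exactly those for which its cell is heavy}.

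\begin{theorem}\label{dependencies}
Every non-zero $f\in\Ideal$ is a linear combination of layouts of weight at most $\omega(f)$. In particular, $A\neq0$.
\end{theorem}
\begin{proof}
The second statement follows from the first, because no layout has the weight $(0,0)$ of a vertex of $B$.

Fix a weight $\omega$, and let $L$ be the span of the layouts of smaller weight. Since weights are well ordered, it suffices to prove the following: a linear combination $f$ of layouts of weight $\omega$ in which all monomials of weight $\omega$ cancel belongs to $L$. Divide the words of weight $\omega$ into \emph{classes}, using the equivalence generated by being top monomials of one layout. The classes can be treated separately. So we assume that all top monomials of our layouts lie in the class of one word $w$.

\medskip
\textbf{Step 1.} We describe this class. Let $C_1,\ldots,C_h$ be the heavy cells for $w$, in their order. Put $C_0=B$, $C_{h+1}=\{w\}$ and $H_j=H_{C_j}$ for $1\leqslant j\leqslant h$. Splitting at these cells shows that equality holds in Lemma~\ref{chain} and that no pair $(C_j,C_{j+1})$ has heavy connectors. Let
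\[
G_j=\{\gamma\in H_j\mid C_j\text{ is heavy between }C_{j-1}\text{ and }\gamma C_{j+1}\}.
\]
Then $1\in G_j$. Define a linear map
\[
\mu\colon kH_1\otimes\cdots\otimes kH_h\to k\Fr,\qquad \gamma_1\otimes\cdots\otimes\gamma_h\mapsto\gamma_1\cdots\gamma_hw.
\]
Given $\gamma_j\in H_j$, apply Lemma~\ref{chain} to $C_0'=B$ and $C_j'=\gamma_1\cdots\gamma_{j-1}C_j$, $1\leqslant j\leqslant h+1$. The pair $(C_j',C_{j+1}')$ is a translate of $(C_j,C_{j+1})$. The triple $(C_{j-1}',C_j',C_{j+1}')$ is a translate of $(C_{j-1},C_j,\gamma_jC_{j+1})$. Both translations are trivial when $B$ is involved. We obtain
\begin{equation}\label{product}
\omega(\gamma_1\cdots\gamma_hw)\leqslant\omega,\quad\text{with equality if and only if all }\gamma_j\in G_j.
\end{equation}
In the case of equality, the heavy cells for this word are $C_1',\ldots,C_h'$.

Join two elements of $G_j$ if they are monomials of one element of $J(C_j)$, and let $X_j$ be the connected component of $1$. Let $R_j$ be the span of those elements of $J(C_j)$ that have a monomial in $X_j$. Then $R_j\subseteq kX_j\oplus k(H_j\setminus G_j)$. By the remark after Lemma~\ref{long}, the projection $\pi_j$ of this direct sum onto $kX_j$ is injective on $R_j$.

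For any $\gamma_i\in H_i$ and $r\in J(C_j)$, the polynomial
\begin{equation}\label{layout}
\mu(\gamma_1\otimes\cdots\otimes\gamma_{j-1}\otimes r\otimes\gamma_{j+1}\otimes\cdots\otimes\gamma_h)
\end{equation}
is a layout with cell $C_j'$. By~\eqref{product}, it belongs to $L$ if $\gamma_i\notin G_i$ for some $i\neq j$. Conversely, suppose that a layout has a top monomial $\gamma_1\cdots\gamma_hw$ with all $\gamma_i\in X_i$. Its cell is some $C_j'$, so it has the form~\eqref{layout} with $\gamma_j$ a monomial of $r$. Then $r\in R_j$, and all its top monomials lie in $X_1\cdots X_hw$. Thus this set contains the class of $w$, and
\[
f=\sum_{j=1}^h\mu(\varphi_j),\qquad \varphi_j\in kX_1\otimes\cdots\otimes R_j\otimes\cdots\otimes kX_h.
\]

\medskip
\textbf{Step 2.} We show that $\mu$ is injective on $kX_1\otimes\cdots\otimes kX_h$. Suppose that $\gamma_1\cdots\gamma_h=\gamma_1'\cdots\gamma_h'$ for two different tuples in $X_1\times\cdots\times X_h$. Put $\kappa_j=(\gamma_1\cdots\gamma_j)^{-1}\gamma_1'\cdots\gamma_j'$. Then $\kappa_0=\kappa_h=1$ and $\gamma_j'=\kappa_{j-1}^{-1}\gamma_j\kappa_j$. The two tuples give the same heavy cells, so $\kappa_j\in H_{j+1}$ for $j<h$, and by induction $\kappa_j\in H_j$ for $j\geqslant1$. The map $\gamma\mapsto\kappa_{j-1}^{-1}\gamma\kappa_j$ preserves $G_j$ and $J(C_j)$, and sends $\gamma_j$ to $\gamma_j'$. Hence it preserves $X_j$.

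Let $j$ be the largest index with $\kappa_j\neq1$. Write $\kappa=\kappa_j$, $\lambda=\kappa_{j-1}$, $C=C_j$, $C'=C_{j+1}$, and let $D,D'$ be the sheets of $C,C'$. The axis of $\kappa$ lies in $C\cap C'$. So all powers of a cyclically reduced conjugate of $\kappa$ are overlaps, which contradicts Condition~\ref{aper}. It remains to contradict Condition~\ref{iso}.

The set $X_{j+1}$ is invariant under left multiplication by $\kappa$, so it has more than one element. So does $X_j$. Otherwise $\lambda=\kappa$, the cells $C_{j-1}$ and $C_{j+1}$ share the axis of $\kappa$, and no cell is heavy between them. Thus $R_j$ and $R_{j+1}$ are non-zero. Fix $o\in C\cap C'$. Lemma~\ref{long} and Condition~\ref{sc} give $s\in\Sh(C,C_{j-1})$, $t\in\Sh(C',C_{j+2})$, $\gamma\in X_j$ and $\delta\in X_{j+1}$ with
\[
\Mp[\gamma^{-1}s,o]\geqslant\tau+1,\qquad\Mp[o,\delta t]\geqslant\tau+1.
\]
Let $o_1$ be the first vertex of $[\gamma^{-1}s,o]$ in $D'$, and $o_2$ the last vertex of $[o,\delta t]$ in $D$. If $\lambda=1$, put $s_1=\gamma^{-1}s$. If $\lambda\neq1$, then $s\in C_{j-1}\cap C$, and we let $s_1$ be the last vertex of $[\gamma^{-1}s,o]$ in $\gamma^{-1}C_{j-1}$. By Lemma~\ref{pieces}, the paths $[\gamma^{-1}s,s_1]$, $[o_1,o]$ and $[o,o_2]$ are small pieces. So $s_1$ precedes $o_1$, and the words $a=s_1^{-1}o_1$ and $m_0=o_2^{-1}\delta t$ have measure at least $\tau-1\geqslant2$. Put
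\begin{align*}
m&=o_1^{-1}\delta t,& c&=o_1^{-1}o_2,& l&=(\gamma^{-1}s)^{-1}s_1,\\
\tilde m&=o_1^{-1}\kappa\delta t,& \tilde c&=o_1^{-1}\kappa o_2,& \tilde l&=(\gamma^{-1}\lambda s)^{-1}s_1.
\end{align*}
The vertices $o_2$ and $\kappa o_2$ are the projections of $\delta t$ and $\kappa\delta t$ to $D$. So $m=cm_0$ and $\tilde m=\tilde cm_0$ are reduced products, and $m\neq\tilde m$.

The last edge of $[s_1,o_1]$ is outside $D'$, so $am$ and $a\tilde m$ are reduced. By Lemma~\ref{pieces}, $D$ is the only sheet containing $[s_1,o_1]$, and $D'$ is the only sheet containing $[o_2,\delta t]$ or its translate by $\kappa$. This gives hypothesis (1) of Condition~\ref{iso}, and shows that $ac$ and $a\tilde c$ are the maximal occurrences containing $a$. If $\lambda=1$, then $l=\tilde l=1$. Otherwise $l$ and $\tilde l$ label paths in $\gamma^{-1}C_{j-1}\cap C$, while the first edge of $[s_1,o_1]$ is outside $\gamma^{-1}C_{j-1}$. In both cases $l,\tilde l$ are small pieces, and $la,\tilde la$ are reduced and lie in $\Mon$.

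Join $\delta$ to $\kappa\delta$ by a chain $(\delta_i)$ in $X_{j+1}$. Consecutive words $o_1^{-1}\delta_it$ are incident, since $o_1,t\in D'$. The vertex $o_1\in C$ projects to $C'$ inside $C\cap C'=\Sh(C',C)$. So $[o_1,\delta_it]$ contains the bridge from $\Sh(C',C)$ to $\Sh(C',\delta_iC_{j+2})$, which has measure at least $\tau-2$. Hence $m\approx\tilde m$. In the same way, a chain from $\gamma$ to $\lambda^{-1}\gamma\kappa$ in $X_j$ gives
\[
lac=s^{-1}\gamma o_2\approx s^{-1}\lambda^{-1}\gamma\kappa o_2=\tilde la\tilde c.
\]
But $c^{-1}m=m_0=\tilde c^{-1}\tilde m$, contrary to the statement in Condition~\ref{iso}. If its mirror image is assumed, take the smallest $j$ with $\kappa_j\neq1$ and exchange the roles of $C$ and $C'$ in this argument.

\medskip
\textbf{Step 3.} Since $\pi_j$ is injective on $R_j$, there is a subspace $E_j$, with $R_j\subseteq E_j\subseteq kX_j\oplus k(H_j\setminus G_j)$, that $\pi_j$ maps isomorphically onto $kX_j$. In each $\varphi_j$, replace the factors from $kX_i$, $i\neq j$, by their preimages in $E_i$. Let $\varphi\in E_1\otimes\cdots\otimes E_h$ be the sum of the resulting tensors. Then $\mu(\varphi)-f$ is a combination of layouts~\eqref{layout} with some $\gamma_i\notin G_i$, so it lies in $L$.

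By~\eqref{product}, the part of $f$ of weight $\omega$ is $\mu\bigl((\pi_1\otimes\cdots\otimes\pi_h)\varphi\bigr)$. This part is zero. By Step 2, $(\pi_1\otimes\cdots\otimes\pi_h)\varphi=0$, and therefore $\varphi=0$. Thus $f\in L$.
\end{proof}

Call a set of words $Y$ \emph{closed} for the given base if $H_Cw\subseteq Y$ whenever $w\in Y$ and $C$ is heavy for $w$.

\begin{lemma}\label{closed}
If $Y_1,\ldots,Y_r$ are closed and $Y$ is their union, then $\Ideal\cap kY=\sum_i(\Ideal\cap kY_i)$.
\end{lemma}
\begin{proof}
A layout with a top monomial in $Y_i$ lies in $\Ideal\cap kY_i$. So the top monomials of any layout are all in $Y$ or all outside $Y$. Write a non-zero $f\in\Ideal\cap kY$ as in Theorem~\ref{dependencies}, and subtract the terms of weight $\omega(f)$ whose top monomials are in $Y$. The difference lies in $\Ideal\cap kY$, and is zero or has smaller weight. Induction on the weight completes the proof.
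\end{proof}

Put $\Ball(y,n)=\{w\mid d(y,w)\leqslant n\}$. This set is closed for every $y\in B$. Indeed, if $C$ is heavy for $w$ and $\gamma\in H_C$, then by~\eqref{distance}
\[
d(y,\gamma w)\leqslant d(y,C)+1+d(C,w)=d(y,w).
\]

\section{Non-amenability of small cancellation rings}\label{nonam}

As in~\cite{B,At}, an algebra $A$ is \emph{non-amenable with constant $\varepsilon>0$} if there is a finite-dimensional subspace $S\subseteq A$ with the following property: for every finite-dimensional subspace $V\subseteq A$, some $s\in S$ satisfies $\dim((V+sV)/V)\geqslant\varepsilon\dim V$. For $A\neq0$ this forces $\varepsilon\leqslant1$.

We need a linear form of the ping-pong lemma.

\begin{lemma}\label{pingpong}
Let $G$ be the free group on $g_1,\ldots,g_N$. Let a left $kG$-module $M$ be the union of subspaces $0=M_{-1}\subseteq M_0\subseteq M_1\subseteq\cdots$. Suppose that for every $n$ the images $E_i^{\pm}$ of the $2N$ spaces $M_n\cap g_i^{\pm1}M_n$ in $M_n/M_{n-1}$ form a direct sum. Then $M$ is free, and $\sum_i\dim(V\cap g_iV)\leqslant\dim V$ for every finite-dimensional subspace $V\subseteq M$.
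\end{lemma}
\begin{proof}
Put $U_{i,n}=M_n\cap g_i^{-1}M_n$, and denote classes in $M_n/M_{n-1}$ by a bar. The map $a\mapsto\bar a+\overline{g_ia}$ sends $U_{i,n}$ to $E_i^-\oplus E_i^+$ and has kernel $U_{i,n-1}$. So these maps give an embedding
\[
\iota\colon\bigoplus_iU_{i,n}/U_{i,n-1}\to M_n/M_{n-1}.
\]
With $V_n=V\cap M_n$, the same formula embeds $\bigoplus_i(V_n\cap g_i^{-1}V_n)/(V_{n-1}\cap g_i^{-1}V_{n-1})$ in $V_n/V_{n-1}$. Summing over $n$ gives the inequality.

Let $P_n$ be the cokernel of the map of free modules $\bigoplus_ikG\otimes U_{i,n}\to kG\otimes M_n$ that sends $1\otimes a$ in the $i$-th summand to $g_i\otimes a-1\otimes g_ia$. The direct limit of the $P_n$ is $M$. The induced map
\[
\bigoplus_ikG\otimes(U_{i,n}/U_{i,n-1})\to kG\otimes(M_n/M_{n-1})
\]
is $1\otimes\iota$ followed by an automorphism of the target. This automorphism sends $1\otimes e$ to $g_i\otimes e$ for $e\in E_i^-$, sends it to $-1\otimes e$ for $e\in E_i^+$, and fixes it for $e$ in a complement of $\bigoplus_i(E_i^-\oplus E_i^+)$. So the induced map is injective with free cokernel. By the snake lemma, the same is true of $P_{n-1}\to P_n$. Hence $M$ is free.
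\end{proof}

\begin{theorem}\label{main}
Let $\Fr$ be a non-cyclic free group and $\tau\geqslant3$. Let $\Rel\subseteq k\Fr$ satisfy Compatibility Axiom and Small Cancellation Axiom, together with Isolation Axiom or Condition~\ref{aper}, the measure being $\Mp$. Assume that $\Mon\neq\Fr$. Then $A=k\Fr/\Ideal$ is non-zero and has the following properties.
\begin{enumerate}
\item There is a free subgroup $G\leqslant\Fr$ of rank two such that $kG$ embeds in $A$ and $A$ is a free left $kG$-module. In particular, $A$ contains a free associative algebra of rank two.
\item For every $N\geqslant2$ there are $g_1,\ldots,g_N\in\Fr$ such that every finite-dimensional subspace $V\subseteq A$ satisfies
\[
\sum_{i=1}^N\dim\bigl((V+g_iV)/V\bigr)\geqslant(N-1)\dim V.
\]
In particular, $A$ is non-amenable with every constant $\varepsilon<1$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{dependencies}, $A\neq0$. Take $v_1,v_2$ from Lemma~\ref{generators}, and put $W=\{v_1^{\pm1},v_2^{\pm1}\}$. Let $A_n$ be the image of $k\Ball(1,n)$ in $A$. Then $vA_n$ is the image of $k\Ball(v,n)$. We check the hypothesis of Lemma~\ref{pingpong} for this filtration.

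\medskip
\textbf{Step 1.} For $v\in W$, the space $A_n\cap vA_n$ is the image of $k(\Ball(1,n)\cap\Ball(v,n))$.

Both balls are closed for the base $[1,v]$ of type (I). Suppose that $f_1\in k\Ball(1,n)$ and $f_2\in k\Ball(v,n)$ are equal in $A$. By Lemma~\ref{closed}, $f_1-f_2=r_1-r_2$ with $r_1\in\Ideal\cap k\Ball(1,n)$ and $r_2\in\Ideal\cap k\Ball(v,n)$. The polynomial $f_1-r_1=f_2-r_2$ is supported on the intersection of the balls, as required. In particular $A_0\cap vA_0=0$, so let $n\geqslant1$ from now on.

\medskip
\textbf{Step 2.} For $w\neq1$, let $b(w)$ be the end of the first connector of $(\{1\},\{w\})$. Put
\[
Y_v=\Ball(1,n-1)\cup\{w\mid d(1,w)=n,\ b(w)\in[1,v]\}.
\]
The words in the second set begin with the first letter of $v$. So these sets are disjoint for different $v\in W$. We claim that $\Ball(1,n)\cap\Ball(v,n)\subseteq Y_v$.

Let $d(1,w)=n\geqslant d(v,w)$, and let $u$ be the longest common prefix of $v$ and $w$. Then
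\[
d(v,u)+d(u,w)-1\leqslant d(v,w)\leqslant d(1,w)\leqslant d(1,u)+d(u,w).
\]
Hence $4\leqslant d(1,v)\leqslant2d(1,u)+1$, so $u$ is not cellular. As $b(w)$ is a cellular prefix of $w$, it lies on $[1,u]\subseteq[1,v]$.

\medskip
\textbf{Step 3.} Each $Y_v$ is closed for the base of type (II) with $B^*=\bigcup_{v\in W}[1,v]$.

The ball $\Ball(1,n-1)$ is closed. Let $w\in Y_v$ with $d(1,w)=n$, let the $i$-th connector of $w$ be heavy with cell $C$, and let $\gamma\in H_C$. Since $b_1=b(w)\in B^*$, we have $i\geqslant2$. Consecutive vertices of the sequence
\[
1,\ b_1,\ \ldots,\ b_{i-1},\ \gamma e_i,\ \ldots,\ \gamma e_n=\gamma w
\]
are joined by cellular paths. By Lemma~\ref{walk}, either $d(1,\gamma w)<n$, or $d(1,\gamma w)=n$ and $b(\gamma w)\in[1,b_1]\subseteq[1,v]$. So $\gamma w\in Y_v$.

\medskip
\textbf{Step 4.} Let $a_v\in A_n\cap vA_n$, $v\in W$, have their sum in $A_{n-1}$. By Steps 1 and 2, there are $f_v\in kY_v$ representing $a_v$ modulo $A_{n-1}$ such that $\sum_vf_v\in\Ideal$. By Step 3 and Lemma~\ref{closed}, $\sum_vf_v=\sum_vr_v$ with $r_v\in\Ideal\cap kY_v$. The sets $Y_v$ are disjoint outside $\Ball(1,n-1)$, so each $f_v-r_v$ lies in $k\Ball(1,n-1)$. Thus all $a_v$ belong to $A_{n-1}$.

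By Lemma~\ref{pingpong}, $A$ is a free module over the group algebra of the abstract free group on two generators, which act by left multiplication by $v_1$ and $v_2$. Since $A\neq0$, this module is faithful. This proves (1), with $G=\langle v_1,v_2\rangle$.

Let $g_1,\ldots,g_N$ freely generate a subgroup $G'\leqslant G$. Then $A$ is a free $kG'$-module. Filter it by word length in $g_1,\ldots,g_N$. This filtration satisfies the hypothesis of Lemma~\ref{pingpong}, because $E_i^{\pm}$ is spanned by the basis vectors whose words have length $n$ and begin with $g_i^{\pm1}$. Since $\dim((V+g_iV)/V)=\dim V-\dim(V\cap g_iV)$, we obtain (2), and the constant $\varepsilon=1-1/N$.
\end{proof}

\section{Examples}\label{examples}

All our examples come from one construction. Let $\Delta$ be a folded labelled graph. Let $\mathcal P$ be a set of non-zero linear combinations of paths, where the paths in each combination have the same initial vertex and the same terminal vertex. Assume that $\mathcal P$ is closed under non-zero scalars and under composition with paths on both sides. Let $\Rel$ be the set of its labels. Then Condition~\ref{comp} holds.

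Let $\Pi$ consist of $1$, the letters, and the words that label two different paths. By Definition~\ref{sp}, a non-empty word that labels only one path is not a small piece, so $\Sp'\subseteq\Pi$. Condition~\ref{sc} holds if every non-zero linear combination of elements of $\mathcal P$ with the same endpoints contains a path that is not a concatenation of at most $\tau$ words from $\Pi$. Indeed, the label of such a path cannot cancel against terms with other endpoints.

Condition~\ref{iso} holds, for any $\tau$ and either measure, if some homomorphism $\phi$ from $\Fr$ to a group is injective on $\Sp$ and takes equal values on incident monomials. To see this, note that $c$ and $\tilde c$ in that condition are small pieces, since otherwise $am$ or $a\tilde m$ would lie in $\Mon$. If $c^{-1}m=\tilde c^{-1}\tilde m$, then $\phi(c)=\phi(\tilde c)$. So $c=\tilde c$ and $m=\tilde m$.

We begin with two applications of Theorem~\ref{main}.

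\begin{example}
Consider a finite group presentation with at least two generators, whose relators are not proper powers and are not products of fewer than seven pieces or letters. Let $\Delta$ be the union of the relator cycles. Let $\mathcal P$ consist of the non-zero multiples of differences of two paths with the same endpoints. One of any two such paths needs at least four words from $\Pi$, and $\Pi$ is finite. Also $\Mon\neq\Fr$, because a path outside $\Pi$ has only one continuation. So Theorem~\ref{main} applies to the group algebra with $\tau=3$. Its non-amenability is of course known; the theorem of~\cite{At} gives it under the condition $C(52)$.
\end{example}

\begin{example}
Let $\Fr$ have finite rank, and let $H\leqslant\Fr$ be a non-trivial finitely generated malnormal subgroup of infinite index. There is a finite set $E\subseteq H$ such that, for every ideal $J$ of $kH$ with $J\cap kE=0$, the quotient of $k\Fr$ by the ideal generated by $J$ satisfies the conclusions of Theorem~\ref{main}.

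Indeed, after conjugating we may assume that $H$ is the fundamental group of a finite core graph $\Delta$. Close up paths to loops along a spanning tree, and let $\mathcal P$ consist of the non-zero combinations that close up to elements of $J$. Malnormality means that the off-diagonal part of the fibre product of $\Delta$ with itself is a forest, so $\Pi$ is finite. Take for $E$ the closures of all paths made of at most three words from $\Pi$. Finally, some letter is missing at some vertex. A path outside $\Pi$ can be prolonged to that vertex, and appending the missing letter gives a word outside $\Mon$.
\end{example}

The remaining examples show that the hypotheses of Theorem~\ref{main} are needed. The first is inspired by Gol'berg's observation~\cite{Go} that the condition $C(5)$ is too weak to restrict a group.

\begin{example}[the theorem fails for $\tau=2$]
Remove one face from the surface of a dodecahedron. We get a disc made of eleven pentagons. Assign an integer $x_u$ to each vertex $u$ in such a way that the boundary vertices get $0,1,2,3,4$ in cyclic order and adjacent vertices differ modulo $3$. This is possible because the dodecahedral graph is $3$-colourable and a pentagon has only one $3$-colouring up to symmetry and renaming of colours.

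For each path $u,v,w$ of length two on the boundary of one of the eleven faces, consider the ratio $(x_v-x_u)/(x_w-x_v)$. Every such path has an interior vertex of the disc, and these ratios are pairwise different as rational functions of the interior values. So we may choose those values, within their residue classes, to make the ratios pairwise different. Choose $n$ so large that they remain different modulo $3^n$.

Take letters $y_q$ indexed by the units $q$ of $\Z/3^n$, with $y_{-q}=y_q^{-1}$. For one $q$ from each pair $\pm q$, take a copy of the disc and label the edge from $u$ to $v$ by $y_{q(x_v-x_u)}$. Let $\Delta$ be the disjoint union of the boundaries of all faces of all copies. Let $\mathcal P$ consist of the non-zero multiples of differences of paths with the same endpoints. No ratio equals $-1$, since the reversed path would have the same ratio, so $\Delta$ is folded. A two-letter word determines the ratio, hence the path $u,v,w$, hence $q$. So $\Pi$ consists of $1$ and the letters, and $\Mon\neq\Fr$.

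Of two different paths with the same endpoints in a pentagon, one has length at least three. So Condition~\ref{sc} holds with $\tau=2$. Condition~\ref{aper} holds, and so does Condition~\ref{iso}, by means of $\phi(y_q)=q\in\Z/3^n$. The ring $A$ is the group algebra of the group defined by the face labels. The boundaries of the discs give the relations $y_{4q}=y_q^4$. Since $4$ and $-1$ generate the units of $\Z/3^n$, this group is finite cyclic. So $A$ is finite-dimensional, and hence amenable.
\end{example}

\begin{example}[the assumption $\Mon\neq\Fr$ is needed]
Let $\Fr$ have finite rank, and let $Q$ be a finite quotient of $\Fr$ in which words of length at most $\tau$ stay different. Let $\Delta$ have one vertex and a loop for each basis element. Let $\mathcal P$ consist of the non-zero multiples of differences of words that are equal in $Q$. Then $\Sp=\{1\}$, Conditions~\ref{comp}--\ref{aper} hold, and $A=kQ$ is finite-dimensional.
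\end{example}

\begin{example}[$\Mp$ cannot be replaced by $\Lambda$]
Let $\Fr=\langle x,t\rangle$, and let $\Delta$ consist of two $t$-loops joined by an $x$-edge. Let $\mathcal P$ consist of the non-zero multiples of differences of paths that have the same endpoints and are equal in the abelianization $\Z^2$. All small pieces are powers of $t$, and these stay different in $\Z^2$. So Isolation Axiom holds, and every non-zero element of the span of $\Rel$ has a monomial containing $x^{\pm1}$, for which $\Lambda=\infty$. Thus the axioms of~\cite{AKPR} hold for every $\tau$, and $x^2\notin\Mon$. But $A=k\Z^2$ is amenable.
\end{example}

\begin{example}[Conditions~\ref{iso} and~\ref{aper} cannot both be omitted]
Fix $\tau$ and $\ell>2\tau$. The graph $\Delta$ has two components. The first consists of a $t$-loop and two cycles of length $\ell$ at one vertex. The second consists of a $t$-loop and one cycle of length $\ell$ at one vertex. Label the edges of the long cycles by $3\ell$ different new basis elements. Then $\Pi$ consists of the letters and the powers of $t$, and $\Mon\neq\Fr$.

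Give the edges invertible values. In the first component the values lie in $M_2(k[z^{\pm1}])$: the loop gets $\mathrm{diag}(1,z)$, and the first edges of the two cycles get $1+E_{12}$ and $1+E_{21}$. In the second they lie in $k(z)$: the loop gets $z$, and the first edge of the cycle gets $z-1$. All other edges get $1$. Let $\mathcal P$ consist of all non-zero combinations with value zero.

Two paths with the same endpoints and at most $\tau$ new letters each differ by a closed path with fewer than $\ell$ new letters. Such a closed path is a power of the $t$-loop, conjugated by a shortest path to that loop. The powers of the value of $t$ are linearly independent in both rings. So Condition~\ref{sc} holds.

In $A$ the element $t-1$ is invertible, because of the second component. The first component gives matrix units $E_{ij}\in A$ with $E_{11}+E_{22}=1$ and $(t-1)E_{11}=0$. Hence $E_{11}=0$ and $E_{22}=E_{21}E_{11}E_{12}=0$. So $A=0$.
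\end{example}

\begin{thebibliography}{99}
\bibitem{At} A.~Atkarskaya, \emph{Small cancellation rings are non-amenable}, arXiv:2210.13303.
\bibitem{AKPR} A.~Atkarskaya, A.~Kanel-Belov, E.~Plotkin, E.~Rips, \emph{Group-like small cancellation theory for rings}, Internat. J. Algebra Comput. 33 (2023), 1269--1487.
\bibitem{AKPRs} A.~Atkarskaya, A.~Kanel-Belov, E.~Plotkin, E.~Rips, \emph{Structure of small cancellation rings}, Math. Res. Rep. 2 (2021), 1--14.
\bibitem{B} L.~Bartholdi, \emph{On amenability of group algebras, I}, Israel J. Math. 168 (2008), 153--165.
\bibitem{BG} J.~P.~Bell, B.~Greenfeld, \emph{Amenability of monomial algebras, minimal subshifts, and free subalgebras}, Int. Math. Res. Not. (2023), no.~24, 21467--21493.
\bibitem{Be} G.~M.~Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. 29 (1978), 178--218.
\bibitem{El} G.~Elek, \emph{The amenability of affine algebras}, J. Algebra 264 (2003), 469--478.
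\bibitem{Go} A.~I.~Gol'berg, \emph{The impossibility of strengthening certain results of Greendlinger and Lyndon}, Uspekhi Mat. Nauk 33 (1978), no.~6, 201--202.
\bibitem{Gr} M.~Gromov, \emph{Entropy and isoperimetry for linear and non-linear group actions}, Groups Geom. Dyn. 2 (2008), 499--593.
\bibitem{Gru} D.~Gruber, \emph{Groups with graphical $C(6)$ and $C(7)$ small cancellation presentations}, Trans. Amer. Math. Soc. 367 (2015), 2051--2078.
\bibitem{GS} D.~Gruber, A.~Sisto, \emph{Infinitely presented graphical small cancellation groups are acylindrically hyperbolic}, Ann. Inst. Fourier 68 (2018), 2501--2552.
\bibitem{LS} R.~C.~Lyndon, P.~E.~Schupp, \emph{Combinatorial group theory}, Springer, 1977.
\bibitem{Ol} Y.~Ollivier, \emph{On a small cancellation theorem of Gromov}, Bull. Belg. Math. Soc. Simon Stevin 13 (2006), 75--89.
\bibitem{Shi} M.~Shideler, \emph{Non-amenability of small overlap semigroups}, arXiv:2611.33430.
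\bibitem{St} J.~R.~Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983), 551--565.
\end{thebibliography}

\end{document}
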